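\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\newcommand{\T}{\mathbb T}
\newcommand{\cX}{\mathcal X}
\newcommand{\Xsp}{\widehat{\mathcal X}}
\newcommand{\Xfam}{\widehat{\mathscr X}}
\newcommand{\Xt}{\widetilde X}
\newcommand{\cham}{\mathcal G}
\newcommand{\cv}{\mathbf c}
\newcommand{\gv}{\mathbf g}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\be}{\mathbf e}
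\newcommand{\bp}{\mathbf p}
\newcommand{\bt}{\mathbf t}
\newcommand{\bx}{\mathbf x}
\newcommand{\hy}{\hat{\mathbf y}}
\newcommand{\Iuf}{I_{\mathrm{uf}}}
\newcommand{\edge}[1]{\mathrel{\overset{#1}{\text{---}}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\Star}{Star}

\title[Toric degenerations from the Laurent phenomenon]{Toric degenerations of cluster varieties from the Laurent phenomenon}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bossinger, Fr\'ias-Medina, Magee and N\'ajera Ch\'avez proved that the special completion of a skew-symmetrizable $\cX$-cluster variety degenerates to the toric variety of its $\gv$-fan. Their argument rests on several theorems established with scattering diagrams. We give a short proof, frozen directions included, which takes from cluster theory only the Laurent phenomenon and the formal identities of Fomin and Zelevinsky. The main step is to set all principal coefficients but one to zero. Every cluster then collapses to monomials in one of two adjacent clusters, and sign-coherence follows. We also recover the stratification of the fibers.
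\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview}
Replacing each torus of an $\cX$-cluster variety by an affine space gives the special completion $\Xsp$ of Fock and Goncharov \cite{FG}. The main theorem of \cite{BFMN} places $\Xsp$ in a flat family over $\A^n$ whose central fiber is the toric variety of the $\gv$-fan. That paper imports the following results:
\begin{itemize}
\item sign-coherence of $\cv$-vectors \cite{GHKK}, and with it tropical duality \cite{NZ};
\item the $\gv$-cones form a fan \cite{GHKK};
\item a $\gv$-cone determines its seed \cite{CL,Nak};
\item the seeds containing given cluster variables are connected by mutations fixing them \cite{CL}.
\end{itemize}
The cited proofs all depend on cluster scattering diagrams. The last result is invoked in \cite{BFMN} for the strata, and it also controls how non-adjacent charts of the central fiber overlap.

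We assume none of these results. We derive them, in the form needed, from one elementary lemma (Lemma~\ref{lem:key}), using no scattering diagrams, categorification or Laurent positivity. The geometry then takes about a page.

\subsection{Earlier work}
Sign-coherence was conjectured in \cite{FZ4}. It was first proved for skew-symmetric matrices with quivers with potential \cite{DWZ}, and in general in \cite{GHKK}. See \cite[\S1]{BN} for a recent account of the proofs and the machinery they require. The approach closest to ours is that of Li and Pan \cite{LP,Pan}, who build a theory of Newton polytopes of Laurent expansions; our lemma looks at a single edge of such a polytope. Expansions in two adjacent clusters are already compared in \cite[\S6]{FZ4}. The principle that regularity along a curve forces a sign also underlies the construction of walls from analytic discs in \cite{KY}.

To our knowledge, the proof of sign-coherence in \S\ref{sec:one} and the direct proof of Proposition~\ref{prop:conn} are new. Several other steps are known arguments, written out here in full. Lemma~\ref{lem:dual} and the identity \eqref{eq:transpose} were obtained in \cite{NZ} assuming sign-coherence. Proposition~\ref{prop:fan} follows Reading \cite{Rea}. Proposition~\ref{prop:seed} follows \cite{CHL,CL,Nak}, with a degree count in place of positivity. The rescaling \eqref{eq:rescale} and its use to compare fibers come from \cite[\S2.4, \S5.2]{BFMN}.

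\subsection{The geometric setting}
Write $[a]_+=\max(a,0)$, entrywise for vectors, and let $\be_1,\dots,\be_n$ be the standard basis of $\Z^n$. Let $B$ be an integer $n\times n$ matrix such that $DB$ is skew-symmetric, where $D=\operatorname{diag}(d_1,\dots,d_n)$ and $d_i\in\Q_{>0}$. Let $\T^n$ be the $n$-regular tree with edges labeled by $[1,n]=\{1,\dots,n\}$. Put $B$ at a vertex $v_0$, and define $B_v=(b^v_{ij})$ by applying along each edge $v\edge{k}v'$ the mutation
\begin{equation}\label{eq:matrix}
b'_{ij}=\begin{cases}-b_{ij}&\text{if }k\in\{i,j\},\\ b_{ij}+\sgn(b_{ik})[b_{ik}b_{kj}]_+&\text{otherwise.}\end{cases}
\end{equation}
This rule also applies to matrices with extra rows or columns. It is an involution and commutes with transposition. Mutating $\binom{B_u}{\mathrm{Id}}$ along the path from $u$ to $v$ gives a matrix $\binom{B_v}{C^u_v}$. The columns $\cv^u_{i;v}$ of $C^u_v$ are the \emph{$\cv$-vectors} with base $u$. The $\gv$-vectors $\gv^u_{i;v}$ are recalled in \S\ref{sec:reminders}; they span the \emph{$\gv$-cone} $\cham^u_v$. We omit the base when it is clear. In the geometric constructions it is $v_0$.

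For $J\subset[1,n]$, let $\T_J(v)$ be the subtree reached from $v$ by edges with labels in $J$. Fix a set $\Iuf\subset[1,n]$ of unfrozen directions and put $\T=\T_{\Iuf}(v_0)$.\footnote{In \cite{BFMN} entries between two frozen directions may be rational. They affect neither the variables nor the vectors attached to $\T$, so we may replace them by $0$.} The \emph{$\gv$-fan} $\Delta^+$ consists of the cones $\cham_v$, $v\in\T$, and their faces. Its toric variety $\TV(\Delta^+)$ has as character lattice the lattice $\Z^n$ of $\cv$-vectors, paired with the fan by $\gv^TD\cv$ (see Remark~\ref{rem:langlands}).

Let $R=\C[t_1,\dots,t_n]$. Define $\Xt_{i;v}\in\C(t_1,\dots,t_n,X_1,\dots,X_n)$ by $\Xt_{i;v_0}=X_i$ and, along $v\edge{k}v'$,
\begin{equation}\label{eq:family}
\Xt_{k;v'}=\Xt_{k;v}^{-1},\qquad
\Xt_{i;v'}=\Xt_{i;v}\Bigl(\bt^{[s\cv_{k;v}]_+}+\bt^{[-s\cv_{k;v}]_+}\Xt_{k;v}^{-s}\Bigr)^{-b^v_{ki}}\quad(i\ne k),
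\end{equation}
where $s=\sgn(b^v_{ki})$. At $\bt=\mathbf 1$ this is the \emph{coefficient-free rule}, which defines the usual $\cX$-variables $X_{i;v}\in\Q(X_1,\dots,X_n)$.

\begin{definition}[\cite{FG,BFMN}]
The \emph{special completion} and the \emph{family with principal coefficients} are
\[
\Xsp=\bigcup_{v\in\T}\Spec\C[X_{1;v},\dots,X_{n;v}],\qquad
\Xfam=\bigcup_{v\in\T}U_v,\quad U_v=\Spec R[\Xt_{1;v},\dots,\Xt_{n;v}].
\]
As in \cite[Proposition~2.4]{GHK}, any two charts are glued along the largest open subsets on which the birational map between them is an isomorphism.
\end{definition}

\begin{theorem}[{\cite[Theorems~1.2 and~1.3]{BFMN}}]\label{thm:main}
The morphism $\pi\colon\Xfam\to\Spec R$ is a toric degeneration of $\Xsp$. More precisely:
\begin{enumerate}
\item $\pi$ is flat and all its fibers are smooth.
\item Over $(\C^*)^n$ the family is isomorphic to $\Xsp\times(\C^*)^n$. In particular, all fibers over points of $(\C^*)^n$ are isomorphic to $\pi^{-1}(\mathbf 1)=\Xsp$.
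\item The fiber over $0$ is $\TV(\Delta^+)$, and the union of the cluster tori degenerates to the dense torus.
\item For the grading $\deg X_i=\be_i=-\deg t_i$, the function $\Xt_{i;v}$ is homogeneous of degree $\cv_{i;v}$. It restricts to $\mathbf X^{\cv_{i;v}}$ on the fiber over $0$.
\end{enumerate}
\end{theorem}

\subsection{An example}
The idea of the key lemma is visible in type $A_2$. For $B=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ the cluster variables with principal coefficients $p_1,p_2$ are
\[
x_2,\qquad x_1,\qquad \frac{p_2x_1+1}{x_2},\qquad \frac{p_1p_2x_1+p_1+x_2}{x_1x_2},\qquad x_1'=\frac{p_1+x_2}{x_1},
\]
and the clusters are the cyclically consecutive pairs. At $p_2=0$ the list becomes
\[
x_2,\qquad x_1,\qquad x_2^{-1},\qquad x_1'x_2^{-1},\qquad x_1'.
\]
Each cluster now consists of monomials in $(x_1,x_2)$ or of monomials in $(x_1',x_2)$. The Laurent phenomenon forbids negative powers of $x_1$ and of $x_1'$. So the first coordinates of the $\gv$-vectors, here $0,1,0,-1,-1$, never have opposite signs within a cluster.

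\subsection{Structure of the paper}
We prove sign-coherence in \S\ref{sec:sign} and deduce the properties of the $\gv$-fan in \S\ref{sec:fan}. Theorem~\ref{thm:main} is proved in \S\ref{sec:degen}. The strata are treated in \S\ref{sec:strata}, which is not needed for the main theorem.

\section{Sign-coherence}\label{sec:sign}

In \S\ref{sec:reminders} we state everything we quote from cluster theory. In \S\ref{sec:step} we describe a mutation at a $\cv$-vector already known to be sign-coherent, and in \S\ref{sec:one} we show that all $\cv$-vectors are. Until the end of \S\ref{sec:fan} we work on the whole tree $\T^n$.

\subsection{Reminders on principal coefficients}\label{sec:reminders}
Fix a base $u$, and let $\bb_{j;v}$ be the $j$th column of $B_v$. The cluster pattern with principal coefficients $\bp=(p_1,\dots,p_n)$ at $u$ starts from $\bx_u=\bx=(x_1,\dots,x_n)$. Along $v\edge{j}v'$ only the $j$th variable changes, by
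\begin{equation}\label{eq:exchange}
x_{j;v}\,x_{j;v'}=\bp^{[\cv_{j;v}]_+}\bx_v^{[\bb_{j;v}]_+}+\bp^{[-\cv_{j;v}]_+}\bx_v^{[-\bb_{j;v}]_+}.
\end{equation}
Put $\hat y_{j;v}=\bp^{\cv_{j;v}}\bx_v^{\bb_{j;v}}$ and $\hy_v=(\hat y_{1;v},\dots,\hat y_{n;v})$. None of the following facts depends on sign-coherence.

\begin{theorem}[Fomin--Zelevinsky]\label{thm:FZ}
Let $v,w\in\T^n$.
\begin{enumerate}
\item (\cite[Theorem~3.1]{FZ1}, \cite[Proposition~3.6]{FZ4}.) Each $x_{i;v}$ lies in $\Z[\bp^{\pm1},\bx_w^{\pm1}]$ and in $\Z[\bp,\bx^{\pm1}]$. Setting $\bx=\mathbf 1$ defines the \emph{$F$-polynomial} $F^u_{i;v}\in\Z[\bp]$.
\item (\cite[Proposition~6.1]{FZ4}.) Each $x_{i;v}$ is homogeneous for $\deg x_l=\be_l$, $\deg p_l=-\bb_{l;u}$. Its degree is the \emph{$\gv$-vector} $\gv^u_{i;v}$.
\item (\cite[Corollary~6.3]{FZ4}.) We have $x_{i;v}=\bp^{\ba}\,\bx_w^{\gv^w_{i;v}}F^w_{i;v}(\hy_w)$ for some $\ba\in\Z^n$, and $\ba=0$ if $w=u$.
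\item (\cite[Proposition~3.9]{FZ4}.) The tuples $\hy_v$ obey the coefficient-free rule.
\end{enumerate}
\end{theorem}

We write $G^u_v$ for the matrix with columns $\gv^u_{1;v},\dots,\gv^u_{n;v}$.

\subsection{Mutation at a sign-coherent vector}\label{sec:step}
A vector is \emph{sign-coherent}, of sign $\varepsilon=\pm1$, if it is non-zero and $\varepsilon$ times it has non-negative entries. Suppose that $v\edge{j}v'$ and that $\cv_{j;v}$ is sign-coherent of sign $\varepsilon$. Then \eqref{eq:matrix} and \eqref{eq:exchange} read
\begin{gather}
\cv_{j;v'}=-\cv_{j;v},\qquad \cv_{i;v'}=\cv_{i;v}+[\varepsilon b^v_{ji}]_+\,\cv_{j;v}\quad(i\neq j),\label{eq:c}\\
x_{j;v}\,x_{j;v'}=\bx_v^{[-\varepsilon\bb_{j;v}]_+}\bigl(1+\hat y_{j;v}^{\,\varepsilon}\bigr).\label{eq:x}
\end{gather}
The left side of \eqref{eq:x} is homogeneous. Hence $\hat y_{j;v}$ has degree $0$, and
\begin{equation}\label{eq:g}
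\gv_{j;v'}=-\gv_{j;v}+\sum_i[-\varepsilon b^v_{ij}]_+\,\gv_{i;v},\qquad \gv_{i;v'}=\gv_{i;v}\quad(i\ne j).
\end{equation}
Call $(u,v)$ \emph{admissible} if the columns of $C^u_w$ are sign-coherent for every vertex $w\neq v$ on the path from $u$ to $v$. Nothing is assumed at $v$ itself.

\begin{lemma}\label{lem:dual}
If $(u,v)$ is admissible, then $C_v,G_v\in\mathrm{GL}_n(\Z)$, every $F_{i;v}$ has constant term $1$, and
\begin{equation}\label{eq:dual}
G_v^TDC_v=D.
\end{equation}
\end{lemma}

\begin{proof}
The claims hold at $u$, and we check that they survive a step $v\edge{j}v'$ of the path. The substitutions \eqref{eq:c} and \eqref{eq:g} have determinant $-1$. In \eqref{eq:x} the term $\hat y_{j;v}^{\,\varepsilon}$ vanishes at $\bx=\mathbf 1$, $\bp=0$, so $F_{j;v'}(0)=1$. Finally, for $i\ne j$,
\[
\gv_{j;v'}^TD\,\cv_{i;v'}=-d_j[\varepsilon b^v_{ji}]_++d_i[-\varepsilon b^v_{ij}]_+=0
\]
because $DB_v$ is skew-symmetric. The other entries of $G^TDC$ are visibly unchanged.
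\end{proof}

\subsection{Keeping one coefficient}\label{sec:one}
Fix an edge $u\edge{k}u'$ at the base. The cluster $\bx'=\bx_{u'}$ is obtained from $\bx$ by replacing $x_k$ with $x_k'$, where
\begin{equation}\label{eq:first}
x_kx_k'=p_k\,\bx^{[\bb_{k;u}]_+}+\bx^{[-\bb_{k;u}]_+}=\bx^{[-\bb_{k;u}]_+}(1+\hat y_{k;u}).
\end{equation}
A bar denotes the result of setting $p_l=0$ for all $l\neq k$. This operation respects the grading. A \emph{monomial} in a cluster means a product of integer powers of its variables, with coefficient $1$.

\begin{lemma}\label{lem:key}
If $(u,v)$ is admissible, then one of the following holds:
\begin{itemize}
\item[$(+)$] every $\bar x_{i;v}$ is a monomial in $\bx$ in which $x_k$ has exponent $\geq0$;
\item[$(-)$] every $\bar x_{i;v}$ is a monomial in $\bx'$ in which $x'_k$ has exponent $\geq0$.
\end{itemize}
These exponents form the $k$th row of $G_v$ in case $(+)$, and its negative in case $(-)$. In particular, this row is sign-coherent.
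\end{lemma}

\begin{proof}
The description of the exponents follows by taking degrees, since the $k$th coordinates of $\deg x_k$, $\deg x_k'$ and $\deg x_l$ $(l\ne k)$ are $1$, $-1$ and $0$.

The inequalities are automatic. Indeed, $\bar x_{i;v}$ is the constant term of $x_{i;v}$ as a polynomial in the $p_l$, $l\ne k$, over the field $\Q(p_k,\bx)=\Q(p_k,\bx')$. By Theorem~\ref{thm:FZ}(1) it is therefore a Laurent polynomial both in $(p_k,\bx)$ and in $(p_k,\bx')$. A negative power of $x_k$ or of $x_k'$ would put the binomial \eqref{eq:first} in the denominator of the other expansion.

It remains to show that the $\bar x_{i;v}$ are all monomials in $\bx$ or all monomials in $\bx'$. This holds at $u$. Assume the lemma at $v$, and take a step $v\edge{j}v'$ with $\cv_{j;v}$ sign-coherent of sign $\varepsilon$.

\smallskip\noindent
\textbf{Case 1:} $\varepsilon\cv_{j;v}$ has a positive entry outside position $k$. Then the bar kills $\hat y_{j;v}^{\,\varepsilon}$. By \eqref{eq:x}, $\bar x_{j;v'}$ is a monomial in the $\bar x_{i;v}$, hence in the same cluster as they are.

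\smallskip\noindent
\textbf{Case 2:} $\varepsilon\cv_{j;v}$ is a multiple of $\be_k$. As $C_v$ is unimodular, it equals $\be_k$. By \eqref{eq:dual} the $k$th row of $G_v$ vanishes outside position $j$. As $G_v$ is unimodular, the remaining entry is $\pm1$. Let $\Lambda$ be the group of monomials in the $x_l$, $l\ne k$. The lemma at $v$ now gives
\[
\bar x_{i;v}\in\Lambda\quad(i\neq j),\qquad \bar x_{j;v}\in\Lambda x_k\cup\Lambda x_k'.
\]
Since $b^v_{jj}=0$, the bar sends $\hat y_{j;v}^{\,\varepsilon}$ to an element of $p_k\Lambda$ of degree $0$. The only such element is $\hat y_{k;u}$. So \eqref{eq:x} and \eqref{eq:first} give
\[
\bar x_{j;v}\,\bar x_{j;v'}\in\Lambda\,(1+\hat y_{k;u})=\Lambda\,x_kx_k'.
\]
Thus $\bar x_{j;v'}$ lies in $\Lambda x_k'$ or in $\Lambda x_k$, while the other $\bar x_{i;v'}$ lie in $\Lambda$.
\end{proof}

For $\gv\in\R^n$, let $T_{u,u'}(\gv)=\gv'$ be the last column of the mutation of $(B_u\mid\gv)$ in direction $k$. Explicitly,
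\begin{equation}\label{eq:T}
g'_k=-g_k,\qquad g'_l=g_l+[\sgn(g_k)\,b^u_{lk}]_+\,g_k\quad(l\neq k).
\end{equation}

\begin{theorem}\label{thm:sign}
For every skew-symmetrizable $B$ and all $u,v\in\T^n$:
\begin{enumerate}
\item the columns of $C^u_v$ are sign-coherent;
\item the rows of $G^u_v$ are sign-coherent;
\item $\gv^{u'}_{i;v}=T_{u,u'}(\gv^u_{i;v})$ for every edge $u\edge{k}u'$ and every $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:key} gives (2) when $(u,v)$ is admissible.

Next we prove (3) when $(u,v)$ and $(u',v)$ are both admissible. Put $\gv=\gv^u_{i;v}$ and $\gv'=\gv^{u'}_{i;v}$. With principal coefficients at $u$, Theorem~\ref{thm:FZ}(3) says
\[
x_{i;v}=\bp^{\ba}\,(\bx')^{\gv'}F^{u'}_{i;v}(\hy_{u'}),
\]
and $F^{u'}_{i;v}(0)=1$ by Lemma~\ref{lem:dual}. Up to monomials in $\bx'$, the entry $\hat y_{k;u'}$ is $p_k^{-1}$, and $\hat y_{l;u'}$ for $l\ne k$ is $p_l$ times a power of $p_k$. Thus $x_{i;v}$ and $F^{u'}_{i;v}(\hy_{u'})$ are both polynomials in the $p_l$, $l\ne k$, with non-zero constant term. So $\bp^{\ba}$ is a power of $p_k$. Applying the bar, we find that $(\bx')^{\gv'}$ is the coefficient of the highest power of $p_k$ in $\bar x_{i;v}$, written in the variables $(p_k,\bx')$.

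In case $(+)$ we have $\bar x_{i;v}=\bx^{\gv}$ with $g_k\ge0$. Substituting for $x_k$ from \eqref{eq:first} gives $g'_k=-g_k$ and $g'_l=g_l+[b^u_{lk}]_+g_k$. In case $(-)$ we have $\bar x_{i;v}=(\bx')^{\gv'}$ and $g_k\le0$. Taking degrees gives $g'_k=-g_k$ and $g'_l=g_l+[-b^u_{lk}]_+g_k$. Both agree with \eqref{eq:T}.

We now prove (1), for all $B$ at once, by induction on the distance $d$ between the two vertices. The case $d=0$ is clear. If (1) holds at all distances $<d$, then every pair at distance $\leq d$ is admissible. Let $u,v$ be at distance $d$. By (3), applied at each edge of the path from $v$ to $u$, mutation along that path carries $(B_v\mid\mathrm{Id})$ to $(B_u\mid G^u_v)$. Transposing,
\begin{equation}\label{eq:transpose}
(G^u_v)^T=\text{the matrix $C^v_u$ of the pattern }w\mapsto B_w^T.
\end{equation}
Its columns are sign-coherent by (2). Every skew-symmetrizable pattern is the transpose of another, so (1) holds at distance $d$.

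Hence all pairs are admissible, and (2) and (3) hold in general.
\end{proof}

\section{The \texorpdfstring{$\gv$}{g}-fan}\label{sec:fan}

This section derives three properties of the $\gv$-cones, each by a suitable choice of base.

The map $T_{u,u'}$ is a homeomorphism of $\R^n$, with inverse $T_{u',u}$, and is linear on each half-space $\pm g_k\ge0$. Let $T_{u,w}$ be the composite of these maps along the path from $u$ to $w$. By Theorem~\ref{thm:sign}(2) and (3), $T_{u,w}$ maps each $\cham^u_v$ linearly onto $\cham^w_v$ and sends $\gv^u_{i;v}$ to $\gv^w_{i;v}$. So the way in which $\gv$-cones meet does not depend on the base. By Lemma~\ref{lem:dual} the cones are simplicial of dimension $n$, and for any base
\begin{equation}\label{eq:cone}
\cham_v=\{\gv\in\R^n:\gv^TD\,\cv_{i;v}\geq0\text{ for all }i\}.
\end{equation}

\begin{proposition}\label{prop:fan}
The cones $\cham_v$ and their faces form a fan.
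\end{proposition}

\begin{proof}
Take $w$ as base, so that $\cham_w$ is the positive orthant. No coordinate changes sign on $\cham_v$, by Theorem~\ref{thm:sign}(2). Hence $\cham_v\cap\cham_w$ is a face of $\cham_v$. By symmetry it is also a face of $\cham_w$.
\end{proof}

\begin{proposition}\label{prop:seed}
If $\cham_v=\cham_w$, there is a permutation $\sigma$ such that $\cv_{i;w}=\cv_{\sigma(i);v}$ and $X_{i;w}=X_{\sigma(i);v}$ for all $i$.
\end{proposition}

\begin{proof}
The $\gv$-vectors are the primitive generators of the cone, so $\gv_{i;w}=\gv_{\sigma(i);v}$ for a permutation $\sigma$ independent of the base. The $\cv$-vectors are primitive, so \eqref{eq:dual} gives $\cv_{i;w}=\cv_{\sigma(i);v}$ for every base.

Take principal coefficients at $v$. Then $\cv_{i;w}=\be_{\sigma(i)}$, so after renaming the $p_l$ the coefficients are also principal at $w$. Theorem~\ref{thm:FZ}(3) gives
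\[
x_{i;w}=x_{\sigma(i);v}\,F(\hy_v),\qquad x_{\sigma(i);v}=x_{i;w}\,F'(\hy_w),
\]
where $F=F^v_{i;w}$ and $F'=F^w_{\sigma(i);v}$. Hence $F(\hy_v)F'(\hy_w)=1$. Both polynomials have constant term $1$. By \eqref{eq:exchange} they are subtraction-free, that is, quotients of polynomials with positive coefficients.

If $P$ is a subtraction-free polynomial and $Y_1,\dots,Y_n\in\Q(q)$ are subtraction-free, then
\[
\deg_qP(Y_1,\dots,Y_n)=\max\Bigl\{\sum_la_l\deg_qY_l:\ba\text{ is an exponent vector of }P\Bigr\},
\]
where $\deg_q$ is the order of the pole at infinity. Indeed, this is clear if $P$ has positive coefficients, and both sides are additive under products. Now set $\bx_v=\mathbf 1$ and $p_1=\dots=p_n=q$. Then $\deg_qF(\hy_v)$ is the total degree of $F$, and $\deg_qF'(\hy_w)\geq0$. Their sum is $0$, so $F=1$.

Thus $x_{i;w}=x_{\sigma(i);v}$ for all $i$. It follows that $\hat y_{i;w}$ is $p_{\sigma(i)}$ times a monomial in $\bx_v$. Having degree $0$, it equals $\hat y_{\sigma(i);v}$. The entries of $\hy_v$ are algebraically independent, so Theorem~\ref{thm:FZ}(4) gives $X_{i;w}=X_{\sigma(i);v}$.
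\end{proof}

\begin{proposition}\label{prop:conn}
Let $\tau=\cham_v\cap\cham_w$ and $J=\{j:\gv_{j;v}\notin\tau\}$. Then $\cham_w=\cham_z$ for some $z\in\T_J(v)$.
\end{proposition}

\begin{proof}
Take $v$ as base. The span $L$ of $\tau$ is then $\{\gv:g_j=0\text{ for }j\in J\}$. For $z\in\T_J(v)$ the cone $\cham_z$ contains $\tau$, and we put $H_z=\cham_z+L$. By \eqref{eq:T}, $T_{v,z}$ commutes with translation by $L$. It therefore maps $H_z$ onto $\{\gv:g_j\geq0\text{ for }j\in J\}$, and Theorem~\ref{thm:sign}(2) with base $z$ shows:
\begin{equation}\label{eq:inside}
\text{a $\gv$-cone that meets the interior of $H_z$ is contained in $H_z$.}
\end{equation}
The facets of $H_z$ are indexed by $k\in J$. If $z\edge{k}z'$, then by \eqref{eq:g} the cones $H_z$ and $H_{z'}$ share their $k$th facet and lie on opposite sides of it.

We claim that every $\gv$-cone lies in some $H_z$. (This is the ``enough $g$-pairs'' property of \cite{CL}.) It is true of $\cham_v$. Suppose that $\cham_r\subset H_z$ and that $r'$ is adjacent to $r$. The common facet of $\cham_r$ and $\cham_{r'}$ has dimension $n-1$, so it has a point outside all faces of $H_z$ of codimension $\geq2$. This point is interior to $H_z$, or to $H_z\cup H_{z'}$ for some $z'$ as above. Since $\cham_{r'}$ contains the point and has dimension $n$, it meets the interior of $H_z$ or of $H_{z'}$. The claim follows from \eqref{eq:inside} by induction along the tree.

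Choose $z$ with $\cham_w\subset H_z$, and let $\xi$ be an interior point of $\cham_w$. Since $L=\tau-\tau$, we have $\xi+\lambda\in\cham_z$ for some $\lambda\in\tau$. This point is still interior to $\cham_w$, so $\cham_w=\cham_z$ by Proposition~\ref{prop:fan}.
\end{proof}

If $v,w\in\T$, then $\gv_{j;v}=\gv_{j;w}$ for every frozen $j$. So $J\subset\Iuf$, and the path from $v$ to $z$ stays in $\T$.

\begin{remark}\label{rem:langlands}
In \cite{BFMN} the fan is built from the Langlands dual matrix $-B^T=DBD^{-1}$ and paired with characters by the dot product. This gives the same toric variety. Indeed, \eqref{eq:matrix} commutes with conjugation by positive diagonal matrices, so the $\cv$-matrices of $-B^T$ are $DC_vD^{-1}$. By \eqref{eq:dual}, with $D^{-1}$ in place of $D$, its $\gv$-matrices are $(C_v^T)^{-1}$. In both conventions the dual cones are spanned by the $\cv_{i;v}$.
\end{remark}

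\section{The toric degeneration}\label{sec:degen}

We now prove Theorem~\ref{thm:main}. Everything is read from one form of the mutation rule. Let $v\edge{k}v'$ be an edge of $\T$, and let $\varepsilon$ be the sign of $\cv_{k;v}$. Separating the cases $s=\varepsilon$, $s=-\varepsilon$ and $s=0$ in \eqref{eq:family} gives, for $i\ne k$,
\begin{equation}\label{eq:signed}
\Xt_{i;v'}=\Xt_{i;v}\,\Xt_{k;v}^{[\varepsilon b^v_{ki}]_+}\,h^{-b^v_{ki}},\qquad h=1+\bigl(\bt^{\cv_{k;v}}\Xt_{k;v}\bigr)^{\varepsilon}.
\end{equation}
Here $h\in R[\Xt_{k;v}^{\pm1}]$, and $h=1$ at $\bt=0$. The coordinate rings of $U_v$ and $U_{v'}$ become equal once we adjoin $\Xt_{k;v}^{\pm1}$ and $h^{-1}$. Therefore
\begin{equation}\label{eq:overlap}
U_v\cap U_{v'}\ \text{ contains the open subset }\ \{\Xt_{k;v}\neq0,\ h\neq0\}\ \text{ of }U_v.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Flatness and smoothness.} Both properties are local on the source, and each $U_v$ is an affine space over $R$. This proves (1).

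\smallskip\noindent
\emph{The general fibers.} By \eqref{eq:c} and \eqref{eq:signed}, the functions $Z_{i;v}=\bt^{\cv_{i;v}}\Xt_{i;v}$ satisfy
\[
Z_{k;v'}=Z_{k;v}^{-1},\qquad Z_{i;v'}=Z_{i;v}\,Z_{k;v}^{[\varepsilon b^v_{ki}]_+}\bigl(1+Z_{k;v}^{\varepsilon}\bigr)^{-b^v_{ki}}\quad(i\ne k).
\]
This is \eqref{eq:signed} at $\bt=\mathbf 1$, that is, the coefficient-free rule. Hence
\begin{equation}\label{eq:rescale}
\Xt_{i;v}=\bt^{-\cv_{i;v}}\,X_{i;v}(t_1X_1,\dots,t_nX_n),
\end{equation}
which proves the homogeneity in (4). Over $(\C^*)^n$ the $Z_{i;v}$ are coordinates on $U_v$. In these coordinates the birational map between any two charts is that of $\Xsp$ times the identity of $(\C^*)^n$. The domains of definition of this map and its inverse are products with $(\C^*)^n$, and hence so is the gluing locus. This proves (2).

\smallskip\noindent
\emph{The central fiber.} Let $\Xsp_0=\pi^{-1}(0)$ and $U_{v,0}=U_v\cap\Xsp_0$. By \eqref{eq:overlap}, adjacent charts $U_{v,0}$ and $U_{v',0}$ are glued over the whole set $\{\Xt_{k;v}\ne0\}$. So $\Xsp_0$ is integral, with function field $\C(X_1,\dots,X_n)$. Setting $h=1$ in \eqref{eq:signed} and comparing with \eqref{eq:c}, we see by induction that $\Xt_{i;v}$ restricts to $\mathbf X^{\cv_{i;v}}$. This completes (4).

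The $\cv_{i;v}$ form a basis of $\Z^n$ and span the cone dual to $\cham_v$. So we obtain open immersions
\[
\phi_v\colon U_{v,0}=\Spec\C[\mathbf X^{\cv_{1;v}},\dots,\mathbf X^{\cv_{n;v}}]\longrightarrow\TV(\Delta^+),
\]
whose images are the toric charts of the cones $\cham_v$. Recall that the toric variety of a possibly infinite fan is separated, and that the charts of two cones meet in the chart of their intersection \cite[\S1.2]{Oda}. The $\phi_v$ agree at the generic point, so they agree on overlaps. They glue to a surjective local isomorphism $\phi\colon\Xsp_0\to\TV(\Delta^+)$.

It remains to see that $\phi$ is injective. Suppose $\phi_v(a)=\phi_w(b)=\xi$. Then $\xi$ lies in the toric chart of $\tau=\cham_v\cap\cham_w$. Take $z$ as in Proposition~\ref{prop:conn}. For an edge $r\edge{k}r'$ on the path from $v$ to $z$, the common facet of $\cham_r$ and $\cham_{r'}$ contains $\tau$. So $\xi$ lies in the toric chart of that facet, which is $\phi_r(\{\Xt_{k;r}\ne0\})$. By \eqref{eq:overlap}, $\phi_r^{-1}(\xi)=\phi_{r'}^{-1}(\xi)$. Following the path, we get $a=\phi_z^{-1}(\xi)$. Finally, $U_z=U_w$ by Proposition~\ref{prop:seed} and \eqref{eq:rescale}, so $a=b$.

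Thus $\phi$ is an isomorphism. It maps each set $\{\prod_i\Xt_{i;v}\ne0\}\subset U_{v,0}$ onto the dense torus. This proves (3).
\end{proof}

\begin{remark}
The same proof applies if $\Xfam$ and $\Xsp$ are formed by identifying equal charts and gluing only adjacent ones, along the open sets in \eqref{eq:overlap} and their restrictions to $\bt=\mathbf 1$.
\end{remark}

\section{The strata}\label{sec:strata}

The results of \S\ref{sec:fan} also give the stratification of \cite[Theorem~1.4]{BFMN}.

\begin{theorem}
For every $\tau\in\Delta^+$ there is a closed subscheme $\mathscr V(\tau)\subset\Xfam$ with
\begin{equation}\label{eq:stratum}
\mathscr V(\tau)\cap U_w=\begin{cases}\{\Xt_{j;w}=0\text{ whenever }\gv_{j;w}\in\tau\}&\text{if }\tau\subset\cham_w,\\ \varnothing&\text{otherwise.}\end{cases}
\end{equation}
A non-empty intersection of two such subschemes is again one of them. Suppose $\tau\subset\cham_v$ with $v\in\T$, and let $J=\{j:\gv_{j;v}\notin\tau\}$. Then $\mathscr V(\tau)$ has the charts and transition formulas of the specially completed $\cX$-variety with matrix $(b^v_{ij})_{i,j\in J}$, unfrozen directions $J\cap\Iuf$ and coefficients $(\bt^{\cv_{j;v}})_{j\in J}$. Its fiber over $0$ is the toric stratum with fan $\Star(\tau)$.
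\end{theorem}

\begin{proof}
By taking intersections, it suffices to construct $\mathscr V(\tau)$ for a ray $\tau=\R_{\geq0}\gv_{j;v}$. Let $\eta$ be the generic point of $\{\Xt_{j;v}=0\}\subset U_v$, and let $\mathscr V(\tau)$ be its reduced closure. By \eqref{eq:signed}, a mutation in a direction $k\neq j$ is an isomorphism at $\eta$ and multiplies the $j$th coordinate by a unit there. Propositions~\ref{prop:seed} and~\ref{prop:conn} then give the first case of \eqref{eq:stratum}.

For the second case, suppose that $\mathscr V(\tau)$ meets $U_w$, so that $\eta\in U_w$. On subtraction-free expressions, the order of vanishing at $\eta$ turns sums into minima, and the $t_l$ have order $0$. So by \eqref{eq:family} the orders of the coordinates of a chart mutate as an extra row in \eqref{eq:matrix}. At $v$ this row is $\be_j^T$, so at $w$ it is the $j$th row of $C^v_w$. It is non-negative because $\eta\in U_w$. By \eqref{eq:cone} with base $v$, we get $\be_j\in\cham^v_w$, that is, $\tau\subset\cham_w$.

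Now let $\tau$ be arbitrary. By Propositions~\ref{prop:seed} and~\ref{prop:conn}, the charts meeting $\mathscr V(\tau)$ are the $U_z$ with $z\in\T_{J\cap\Iuf}(v)$. For $i,k\in J$, the rules \eqref{eq:family} and \eqref{eq:c} involve only matrix entries, variables and $\cv$-vectors indexed by $J$. This gives the transition formulas. The claims on intersections and on the fiber over $0$ are read from \eqref{eq:stratum} and Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
As in \cite[\S6]{BFMN}, the charts of a stratum are glued inside the ambient scheme. Their overlaps need not be maximal: in type $A_2$, each boundary curve of $\Xsp$ is a projective line with the point $-1$ doubled.
\end{remark}

\begin{thebibliography}{GHKK18}

\bibitem[BFMN20]{BFMN} L.~Bossinger, B.~Fr\'ias-Medina, T.~Magee and A.~N\'ajera Ch\'avez, \emph{Toric degenerations of cluster varieties and cluster duality}, Compos. Math. \textbf{156} (2020), 2149--2206; arXiv:1809.08369.

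\bibitem[BN26]{BN} A.~Burcroff and S.~Neville, \emph{Eventual sign coherence}, arXiv:2605.12865.

\bibitem[CHL20]{CHL} P.~Cao, M.~Huang and F.~Li, \emph{A conjecture on $C$-matrices of cluster algebras}, Nagoya Math. J. \textbf{238} (2020), 37--46.

\bibitem[CL20]{CL} P.~Cao and F.~Li, \emph{The enough $g$-pairs property and denominator vectors of cluster algebras}, Math. Ann. \textbf{377} (2020), 1547--1572.

\bibitem[DWZ10]{DWZ} H.~Derksen, J.~Weyman and A.~Zelevinsky, \emph{Quivers with potentials and their representations II: Applications to cluster algebras}, J. Amer. Math. Soc. \textbf{23} (2010), 749--790.

\bibitem[FG16]{FG} V.~V.~Fock and A.~B.~Goncharov, \emph{Cluster Poisson varieties at infinity}, Selecta Math. (N.S.) \textbf{22} (2016), 2569--2589.

\bibitem[FZ02]{FZ1} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras I: Foundations}, J. Amer. Math. Soc. \textbf{15} (2002), 497--529.

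\bibitem[FZ07]{FZ4} S.~Fomin and A.~Zelevinsky, \emph{Cluster algebras IV: Coefficients}, Compos. Math. \textbf{143} (2007), 112--164.

\bibitem[GHK15]{GHK} M.~Gross, P.~Hacking and S.~Keel, \emph{Birational geometry of cluster algebras}, Algebr. Geom. \textbf{2} (2015), 137--175.

\bibitem[GHKK18]{GHKK} M.~Gross, P.~Hacking, S.~Keel and M.~Kontsevich, \emph{Canonical bases for cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018), 497--608.

\bibitem[KY23]{KY} S.~Keel and T.~Y.~Yu, \emph{The Frobenius structure theorem for affine log Calabi--Yau varieties containing a torus}, Ann. of Math. (2) \textbf{198} (2023), 419--536.

\bibitem[LP22]{LP} F.~Li and J.~Pan, \emph{Recurrence formula, positivity and polytope basis in cluster algebras via Newton polytopes}, arXiv:2201.01440.

\bibitem[Nak21]{Nak} T.~Nakanishi, \emph{Synchronicity phenomenon in cluster patterns}, J. Lond. Math. Soc. (2) \textbf{103} (2021), 1120--1152.

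\bibitem[NZ12]{NZ} T.~Nakanishi and A.~Zelevinsky, \emph{On tropical dualities in cluster algebras}, Contemp. Math. \textbf{565} (2012), 217--226.

\bibitem[Oda88]{Oda} T.~Oda, \emph{Convex bodies and algebraic geometry}, Springer, 1988.

\bibitem[Pan23]{Pan} J.~Pan, \emph{Polytope realization of cluster structures}, arXiv:2312.15327.

\bibitem[Rea14]{Rea} N.~Reading, \emph{Universal geometric cluster algebras}, Math. Z. \textbf{277} (2014), 499--547.

\end{thebibliography}

\end{document}
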